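# On Rigidity Properties of Quaternionic Julia Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Julia set of the quaternionic mapping $X^2+C$ is known to be axially symmetric and to depend only on $C_0$ and $|\mathbf C|$. We prove the converse: the shape determines these two numbers, and for non-real $C$ the full symmetry group is $O(2)\times\mathbb Z_2$. More generally, we find all similarities between Julia sets of mappings $AX^d+B$ of a given degree. The coefficients are arbitrary quaternions for $d=3$ and $d\ge5$, and commuting quaternions for $d=2$. Unless the set is a ball or lies in a plane, it determines the mapping up to an inner automorphism and a real rescaling.

## 1. Introduction

The iteration rule
$$z_{k+1}=z_k^2+C \tag{1}$$
divides the complex plane into escaping points and *prisoners*, whose orbits are bounded. The boundary between them is the Julia set. Baker and Eremenko [1] and Beardon [2] showed that the Julia set of a complex polynomial nearly determines the polynomial, and that its rotational symmetries can be read from the coefficients. The basic reason is that the escape rate is the Green function of the set.

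The same rule makes sense in hypercomplex algebras. For quaternions, Bogush, Gazizov, Kurochkin and Stosui [3] showed that the Julia set of (1) has an $O(2)$ symmetry and that the two numbers $C_0$, $|\mathbf C|$ suffice to specify its shape. This leaves open whether there are further symmetries, and whether different parameters can give the same shape. The complex method does not apply, because the quaternionic escape rate is not harmonic. Moreover, squaring is not conformal and collapses whole spheres to points.

We answer both questions for (1) and for the wider family
$$f_{A,B}(X)=AX^d+B,\qquad A\neq0,\quad d\ge2, \tag{2}$$
except when $d=4$, or $d=2$ and $AB\ne BA$. The main step is to recover the real axis of the algebra from the Julia set alone.

## 2. Quaternions

Write $X=x_0+\mathbf x\in\mathbb H=\mathbb R^4$, with Euclidean product $\langle\cdot,\cdot\rangle$. Two quaternions commute exactly when they lie in a common complex subalgebra. Let $O(3)$ be the group of orthogonal maps fixing $1$. Its rotations are the automorphisms $X\mapsto QX\bar Q$, $|Q|=1$, and its other elements are anti-automorphisms.

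We need powers with respect to an arbitrary axis. For a unit vector $n\in\mathbb R^N$, $N\ge4$, and unit vectors $v\perp n$, put
$$s_n(\rho\cos\theta\,n+\rho\sin\theta\,v)=\rho^d(\cos d\theta\,n+\sin d\theta\,v). \tag{3}$$
Then $s_1(X)=X^d$ on $\mathbb H$, and $Os_n=s_{On}O$ for orthogonal $O$. Let $\omega=2\pi/d$. The points with angles $\theta+k\omega$ in (3) have the same image. We call them an *$n$-polygon*. Through a point of the axis there is one for every $v$. For $d=2$,
$$s_n(X)=2\langle X,n\rangle X-|X|^2n, \tag{4}$$
and the fibres are the pairs $\pm X$ and the spheres $\{X\perp n,\ |X|=\rho\}$.

A *power map with axis $n$* is a map $f=T\circ s_n$, where $T$ is a similarity. Examples are the maps (2) and their conjugates by linear similarities. Since $f$ is onto and $|f(X)|\ge2|X|$ for large $|X|$, the prisoner set $K$ is nonempty and compact, and
$$K=s_n^{-1}(L),\qquad L=s_n(K)=T^{-1}(K). \tag{5}$$
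The Julia set is $J=\partial K$. The *centre* of a compact set will mean the centre of the unique smallest ball containing it.

**Lemma 1.** *The centre of $K$ is $0$. If $T(0)=0$, then $K$ is a ball; otherwise it is not a union of spheres about $0$. The set $J$ determines $K$.*

*Proof.* A point of $K$ farthest from $0$ lies on an $n$-polygon in $K$, so the centre is $0$. If $T(0)=0$, then $|f(X)|$ is a constant multiple of $|X|^d$. If $K$ is a union of spheres about $0$, so is $L$, and its centre $T^{-1}(0)$ is $0$.

Let $\Omega$ be a connected open neighbourhood of infinity. Removing the axis does not disconnect it, and $s_n$ is a covering over the complement of the axis. Lifting paths to infinity shows that $s_n^{-1}(\Omega)$ is connected. The complement of $K$ is the increasing union of the iterated preimages of the exterior of a large ball, so it is connected. It is therefore the unbounded component of $\mathbb R^N\setminus J$. ∎

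In particular $K\ne\{0\}$, and similarities between Julia sets are the same as similarities between prisoner sets. All of them are linear.

The next lemma is a special case of [2]. Let $K_c\subset\mathbb C$ be the prisoner set of $z^d+c$.

**Lemma 2.** *Let $c\ne0$. Then $aK_c=K_c$ if and only if $a^d=1$. If $K_c$ is also the prisoner set of $az^d+b$, then $a^d=1$ and $b=ac$.*

*Proof.* Clearly $a^d=1$ implies $aK_c=K_c$. The set $\{z^d:z\in K_c\}=K_c-c$ has centre $-c$. If $aK_c=K_c$, multiplication by $a^d$ preserves this set and fixes its centre, so $a^d=1$. In the second statement $a(K_c-c)+b=K_c$. Comparing centres gives $b=ac$, and then $aK_c=K_c$. ∎

## 3. Quaternionic Julia sets

### 3.1. Earlier work and results

Norton [4] considered the mappings $AX^2+B$, $XAX+B$ and $X^2A+B$, taking complex coefficients. The dynamics of $X^2+C$ was studied by Holbrook [5] and Nakane [6], and quaternionic equilibrium measures by Bisi and De Martino [7]. Katunin [8] examined symmetries in the bioctonions. Corradetti [9] recently gave criteria for symmetries over eight-dimensional composition algebras, expressly without excluding further ones. We know of no earlier result that determines the full symmetry groups or separates the shapes.

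The substitution $X\mapsto\lambda QX\bar Q$, with real $\lambda\neq0$ and $|Q|=1$, replaces $(A,B)$ by
$$A'=\lambda^{1-d}QA\bar Q,\qquad B'=\lambda QB\bar Q. \tag{6}$$
We call such pairs *equivalent*. For $\lambda=1$ these are the transformations of [3]. A pair is *admissible* if $d\notin\{2,4\}$, or if $d=2$ and $AB=BA$. Write $K_{A,B}$ and $J_{A,B}$ for the sets of (2), and call $K_{A,B}$ *planar* if it lies in a two-dimensional plane. By Lemma 1 it is a ball exactly when $B=0$.

**Theorem 1.** *Fix $d$. Let $(A,B)$ and $(A',B')$ be admissible, with $B\ne0$.*

*(a) If $K_{A,B}$ is not planar, then $J_{A,B}$ and $J_{A',B'}$ are similar if and only if the pairs are equivalent.*

*(b) If $K_{A,B}$ is planar, then $AB=BA$. The Julia sets are similar if and only if $K_{A',B'}$ is also planar and $AB^{d-1}$, $A'B'^{\,d-1}$ have equal real parts and equal moduli.*

**Theorem 2.** *Let $(A,B)$ be admissible, with $B\ne0$. If $K_{A,B}$ is not planar, the isometry group of $J_{A,B}$ is isomorphic to $H\times\mathbb Z_2^m$. Here $H=O(3)$ if $A,B$ are real, $H=O(2)$ if they commute but are not both real, and $H$ is trivial if they do not commute. The exponent is:*

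| Degree | Condition | $m$ |
|---|---|---|
| even | $A_0=B_0=0$ | 2 |
| even | otherwise | 1 |
| odd | $B_0=\mathbf A\cdot\mathbf B=0,\ A_0=0$ | 2 |
| odd | $B_0=\mathbf A\cdot\mathbf B=0,\ A_0\neq0$ | 1 |
| odd | otherwise | 0 |

*If $K_{A,B}$ spans a plane, the group is $O(2)\times\mathbb Z_d$, with $\mathbb Z_d$ replaced by the dihedral group of order $2d$ when $AB^{d-1}$ is real. If it spans a line, the group is $O(3)\times\mathbb Z_2$.*

**Corollary.** *The Julia sets of $X^2+C$ and $X^2+C'$ are similar if and only if $C_0=C_0'$ and $|\mathbf C|=|\mathbf C'|$. The isometry group is $O(2)\times\mathbb Z_2$ for non-real $C$, $O(3)\times\mathbb Z_2$ for real $C\ne0$, and $O(4)$ for $C=0$.*

The similarity $X\mapsto AX$ turns $XAX+B$ into $X^2+AB$, so the Corollary settles that family for all $A\ne0$ and $B$. Conjugation turns $X^dA+B$ into $\bar AX^d+\bar B$, to which the theorems apply.

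Both cases of Theorem 1 occur. Take $d=2$, $|A|=1$ and $A,B\in\mathbb C$. If $|B|<1/4$, then $K$ contains the ball of radius $1/2$. In general $|X|\le R$ on $K$, where $R>0$ solves $R^2=R+|B|$. Hence on $K$
$$2x_0^2=|X^2|+\operatorname{Re}X^2\ge|B|-\operatorname{Re}(\bar AB)-2R .$$
The mapping multiplies the distance from $\mathbb C$ by $2|x_0|$. So $K\subset\mathbb C$ whenever the right side exceeds $1/2$, which happens on a nonempty open set of parameters.

The theorems rest on the following statement. Call a quadratic power map *complex* if its axis lies in an invariant plane on which the map has the form $az^2+b$.

**Proposition.** *Let $f=Ts_n$ and $g=T's_{n'}$ be power maps of $\mathbb R^N$ of degree $d$ with the same non-planar prisoner set $K$, and let $T(0)\ne0$. Suppose that $d\notin\{2,4\}$, or that $d=2$ and both maps are complex. Then $n'=\pm n$.*

### 3.2. Degrees other than two and four

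**Lemma 3.** *Let $d\notin\{2,4\}$, and let unit vectors $n,n'\in\mathbb R^3$ span a plane $\Pi$. Let $\Sigma$ be a closed subset of the unit sphere that contains all $n$-polygons and $n'$-polygons through each of its points. If $\Sigma\not\subset\Pi$, then the closure of $\Sigma\setminus\Pi$ contains the whole equator $\Pi\cap S^2$.*

*Proof.* Adding its mirror image, we may assume $\Sigma$ symmetric in $\Pi$. Let $n=(1,0,0)$ and $n'=(\cos\gamma,\sin\gamma,0)$, with $0<\gamma<\pi$. Put
$$X(\vartheta,t)=(\cos\vartheta,\ \sqrt{1-t}\,\sin\vartheta,\ \sqrt t\,\sin\vartheta),\qquad 0\le t\le1.$$
Let $X'(\vartheta',t')$ be the point $X(\vartheta'-\gamma,t')$ rotated through $\gamma$ about the third axis. These parametrize the great circles through $n$ and through $n'$, up to the mirror symmetry. Let $P$ and $P'$ be the sets of parameters for which $X\in\Sigma$ and $X'\in\Sigma$, respectively. Both are closed and $\omega$-periodic in the first variable.

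When $X$ and $X'$ agree up to the mirror symmetry,
$$\cos(\vartheta'-\gamma)=\cos\vartheta\cos\gamma+\sqrt{1-t}\,\sin\vartheta\sin\gamma,\qquad t'\sin^2(\vartheta'-\gamma)=t\sin^2\vartheta. \tag{7}$$
Where $\sin(\vartheta-\gamma)\ne0$ and $t$ is small, this gives an analytic *transition* from $P$ to $P'$:
$$\vartheta'=\vartheta+\kappa\mu(\vartheta)t+O(t^2),\qquad t'=\mu(\vartheta)^2t+O(t^2), \tag{8}$$
with $\mu(\vartheta)=\sin\vartheta/\sin(\vartheta-\gamma)$ and $\kappa=\frac12\sin\gamma\ne0$. There is an analogous transition from $P'$ to $P$ where $\sin\vartheta'\ne0$. Call $\vartheta$ *regular* if $\sin\vartheta\,\sin(\vartheta-\gamma)\neq0$. Near a regular value the two transitions are mutually inverse.

Since $d\notin\{2,4\}$, each progression $\vartheta+\omega\mathbb Z$ gives at least three equally spaced values modulo $\pi$. In particular, it contains a regular value.

Let $E$ be the set of $\psi$ for which $(\psi,0)$ is a limit of points of $P$ with $t>0$. It is closed and $\omega$-periodic. Transition at a regular value shows that $P'$ defines the same set. It suffices to prove $E=\mathbb R$. Note that if $(\vartheta,t)\in P$ and $\sin\vartheta=0$, then $\{\vartheta\}\times[0,1]\subset P$, so $\vartheta\in E$.

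*Step 1. There is an $M$ such that $\operatorname{dist}(\vartheta,E)\le Mt$ for all $(\vartheta,t)\in P\cup P'$ with $t>0$.*

By (7), $|\cos(\vartheta'-\gamma)|<|\cos\vartheta|$ for every $t$ whenever
$$-\cot(\gamma/2)<\tan\vartheta<\tan(\gamma/2).$$
Modulo $\pi$ this is an open interval of length $\pi/2$. Fix a closed subinterval of length $\pi/3$. On it $|\mu|<1$. By compactness, (7) and (8) give constants $q<1$ and $M_0$ with
$$t'\le qt,\qquad |\vartheta'-\vartheta|\le M_0t$$
there. Every point of $P$ can be shifted into this range by a multiple of $\omega$. The same holds with $P$ and $P'$ exchanged.

Apply these steps alternately. Either the first coordinates converge, modulo $\omega$, to a point of $E$, or some step has $t'=0<t$. In the latter case we are on the axis, and the current first coordinate is already in $E$. So $M=M_0/(1-q)$ works. In particular $E\neq\varnothing$.

*Step 2.* Suppose $E\ne\mathbb R$. Let $\psi\in E$ be an endpoint of a complementary interval. Put $\epsilon=1$ if the interval lies to the right of $\psi$, and $\epsilon=-1$ otherwise. Define
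$$\Lambda=\limsup\frac{\epsilon(\vartheta-\psi)}{t}\quad\text{as }(\vartheta,t)\to(\psi,0)\text{ in }P,\ t>0,$$
and define $\Lambda'$ from $P'$ in the same way. Step 1 gives $\Lambda,\Lambda'\le M$. By periodicity, $\psi$ can be replaced by any $\psi_k=\psi+k\omega$. If $\psi_k$ is regular, (8) gives
$$\mu(\psi_k)^2\Lambda'=\Lambda+\epsilon\kappa\,\mu(\psi_k), \tag{9}$$
where both sides might be $-\infty$.

If $\sin\psi_k=0$, then $\Lambda=0$. Indeed, $P$ contains $\{\psi_k\}\times[0,1]$, so $\Lambda\ge0$. If $\Lambda>0$, take a sequence realizing it. The transition at $\psi_k$ gives $\vartheta'=\vartheta+o(t)$ and $0<t'=o(t)$, so $\Lambda'=+\infty$, which is impossible. Likewise, $\sin(\psi_k-\gamma)=0$ implies $\Lambda'=0$. In either case (9), at a regular value, shows that both numbers are finite.

They are also finite if every $\psi_k$ is regular. By Step 1 there are $k,l$ with $|\mu(\psi_k)|>1>|\mu(\psi_l)|$. Pass from $P$ to $P'$ at $\psi_k$ and back at $\psi_l$. Near $(\psi,0)$ this map preserves $P$, moves $\vartheta$ by $O(t)$, and multiplies $t$ by a factor between two constants greater than $1$.

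Given a small $\tau$, start at a point of $P$ with $0<t<\tau$ and $|\vartheta-\psi|<\tau$, and iterate until $t\ge\tau$. Summing a geometric series shows that the final point has $t=O(\tau)$ and $|\vartheta-\psi|=O(\tau)$. Hence $\Lambda>-\infty$, and $\Lambda'>-\infty$ by (9).

In every case, therefore, the expression
$$\Lambda'\sin^2\vartheta-\epsilon\kappa\sin\vartheta\,\sin(\vartheta-\gamma)-\Lambda\sin^2(\vartheta-\gamma)$$
vanishes at all $\psi_k$, and so at three values distinct modulo $\pi$. It is a quadratic form in the independent linear forms $\sin\vartheta$ and $\sin(\vartheta-\gamma)$, so all its coefficients vanish. This contradicts $\kappa\ne0$. ∎

*Proof of the Proposition for $d\notin\{2,4\}$.* Suppose $n,n'$ span a plane $\Pi$. For any set $Z$, let $Z^*$ be the closure of $Z\setminus\Pi$. Let $\Gamma_\rho$ be the circle of radius $\rho$ about $0$ in $\Pi$, and put $R=\max_{K^*}|X|$.

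For $X\in K\setminus\Pi$, apply Lemma 3 in the span of $\Pi$ and $X$. It gives $\Gamma_{|X|}\subset K^*$. Hence $\Gamma_R\subset K^*$.

The map $s_n$ preserves $\Pi$, and it sends a point outside $\Pi$ either outside $\Pi$ or onto the axis. So $L^*$ lies in the ball of radius $R^d$ about $0$ and contains $\Gamma_{R^d}$. The circle $T\Gamma_{R^d}$ has centre $B=T(0)$; call its radius $R'$.

If $T\Pi=\Pi$, then $TL^*=K^*$. Otherwise, each of the circles $\Gamma_R$ and $T\Gamma_{R^d}$ has at most two points in the plane of the other, and both lie in $K$. In either case
$$T\Gamma_{R^d}\subset K^*,\qquad \Gamma_R\subset TL^*.$$
Averaging squared distances over the two circles gives $R'^2+|B|^2\le R^2$ and $R^2+|B|^2\le R'^2$. Thus $B=0$, a contradiction. ∎

### 3.3. Quadratic mappings

We now prove the Proposition for $d=2$. Let $\Pi$ and $\Pi'$ be the invariant planes of $f$ and $g$. As in [3], $K$ is invariant under $O(\Pi^\perp)$ and $O(\Pi'^\perp)$.

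**Reduction to a common plane.** Suppose the Proposition holds for equal planes, and let $\Pi\ne\Pi'$. Let $G$ be the closure of the group generated by $SO(\Pi^\perp)$ and $SO(\Pi'^\perp)$. It is compact and connected, and its fixed space is $F=\Pi\cap\Pi'$. The Haar average of each orbit lies in $F$.

If $n\perp F$, every orbit therefore meets $n^\perp$. The spheres about $0$ in $n^\perp$ are fibres of $s_n$, so $K$ is a union of spheres about $0$. This contradicts Lemma 1.

Thus $F$ is a line not orthogonal to $n$. Then $G=SO(F^\perp)$, since the stabilizers of two non-parallel vectors generate this group. Choose $r_1,r_2\in G$ taking $\Pi'$ to $\Pi$ and differing there by the reflection in $F$. The maps $r_jgr_j^{-1}$ have plane $\Pi$ and prisoner set $K$, so $r_jn'=\pm n$. Hence the reflection of $\Pi$ in $F$ sends $n$ to $\pm n$. It follows that $n\in F$ and $n'=\pm n$.

**Coordinates.** Let $\Pi=\Pi'=\mathbb C$, and suppose $n'\ne\pm n$. Describe a point by its component $z\in\mathbb C$ and its squared distance $t$ from $\mathbb C$. After rescaling the space and rotating $\mathbb C$, we have $f=z^2+c$ on $\mathbb C$, with $c\ne0$. By Lemma 2, $g=\pm(z^2+c)$ there. Formula (4) gives $f=S_n+c$ and $g=\pm(S_{n'}+c)$, where
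$$S_n(z,t)=\bigl(z^2-n^2t,\ 4\langle z,n\rangle^2t\bigr). \tag{10}$$
In this subsection put $L=K-c$. Since $K=-K$, we have $K=S_n^{-1}(L)=S_{n'}^{-1}(L)$.

Write $n=\beta e^{i\alpha}$ and $n'=\beta e^{-i\alpha}$, where $|\beta|=1$ and $\sin2\alpha\neq0$. Put $\nu=\beta^2=nn'$ and
$$z=\beta(u+iv),\qquad U=u^2+t\sin^2\alpha,\qquad V=v^2+t\cos^2\alpha.$$
Write the image point as $(\nu(x+iy),\tau)$. With upper signs for $S_n$ and lower signs for $S_{n'}$,
$$x=U-V,\qquad y=2uv\mp t\sin2\alpha,\qquad \tau=4(u\cos\alpha\pm v\sin\alpha)^2t,\qquad y^2+\tau=4UV. \tag{11}$$

An *arc* is a set $\{x=x_1,\ y^2+\tau=r^2\}$ with $r>0$. Its *ends* are $\nu(x_1\pm ir)$, and its *interior* is the part with $\tau>0$. Under either map its preimage is the same level set of $(U,V)$, with $U,V>0$. On that set the quantities
$$|X|^2=U+V,\qquad \langle z,n\rangle\langle z,n'\rangle=U\cos^2\alpha-V\sin^2\alpha$$
are constant. Call the arc *critical* if the second constant is zero. As before, a star denotes the closure of the part outside $\mathbb C$.

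**Lemma 4.** *If the interior of an arc meets $L$, both ends lie in $L^*$. If one end lies in $L^*$, the interior meets $L$.*

*Proof.* The preimage of a critical arc is the union of a spherical fibre of $S_n$ and a spherical fibre of $S_{n'}$. They meet at $z=0$. So a critical arc is either contained in $L$ or disjoint from it, and the lemma holds for such arcs.

On non-critical arcs the fibres are the pairs $\pm X$. Hence $h=S_{n'}S_n^{-1}$ is a homeomorphism of their union, preserving $L$ and each arc. By (11) it adds $2t\sin2\alpha$ to $y$. It therefore fixes the ends and moves all interior points in the same direction. The forward and backward orbits of an interior point converge to the two ends, which proves the first statement.

For the second, take points of $L\setminus\mathbb C$ converging to the given end. Apply $h$ or $h^{-1}$ to each until $y$ first vanishes or changes sign. By continuity of $h^{\pm1}$ near the closed arc, the resulting points stay away from both ends. They accumulate at an interior point, which lies in $L$. ∎

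Put $E=K^*\cap\mathbb C$, so that $L^*\cap\mathbb C=E-c$. We claim that
$$z\in E\iff z^2\in E-c. \tag{12}$$
A point of $K\setminus\mathbb C$ is mapped either to an interior point of an arc or onto a critical arc contained in $L$. Hence $S_n(K^*)\subset L^*$.

Conversely, let $z^2$ be a limit of points of $L\setminus\mathbb C$. Their preimages lie in $K\setminus\mathbb C$ and accumulate on the fibre over $z^2$. That fibre is either $\{\pm z\}$, or a sphere in $K$ on which the points outside $\mathbb C$ are dense. In both cases $z\in E$.

Lemma 4, together with $K=L+c$ and (12), gives two rules.

**(A)** If a point of $K\setminus\mathbb C$ lies on an arc translated by $c$, both ends of that translated arc lie in $E$. Every point of $E$ off the line $c+\mathbb R\nu$ arises in this way.

**(B)** If $(z,t)\in K$ and $t>0$, the four points $\beta(\pm\sqrt U\pm i\sqrt V)$ lie in $E$. Every point $\beta(u_0+iv_0)\in E$ with $u_0v_0\ne0$ arises in this way.

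**The contradiction.** Since $K$ is not planar, $E$ is nonempty. As $E=-E$, its centre is $0$. So the set $E^2=\{z^2:z\in E\}=E-c$ has centre $-c\ne0$.

By (A), $E$ is symmetric in the line $c+\mathbb R\nu$. This line must contain the centre, so it is $\mathbb R\nu$. By (B), $E$ is also symmetric in $\mathbb R\beta$. The product of the two reflections is multiplication by $\nu$. Multiplication by $\nu^2$ then preserves $E^2$ and fixes $-c$, so $\nu=\pm1$. Replacing $n'$ by $-n'$ if necessary, we may take $\nu=\beta=1$, and then $c$ is real.

Both rules now preserve $|X|^2=u^2+v^2+t$, and rule (A) preserves $u$. Let $\rho$ be the modulus of a point of $K\setminus\mathbb C$, and put $E_\rho=E\cap\{|z|=\rho\}$. By (B), $E_\rho$ contains a point with $0<|u|<\rho$. Let $u_0+iv_0$ be any such point.

- Rule (A) gives a point of $K$ with $u=u_0$ and $t>0$. Rule (B) then gives a point of $E_\rho$ with $|u|=\sqrt U>|u_0|$.
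- Rule (B) gives a point of $K$ with $U=u_0^2$ and $t>0$, hence with $|u|<|u_0|$. Rule (A) then gives a point of $E_\rho$ with this smaller $|u|$.

The maximum and minimum of $|u|$ on $E_\rho$ must therefore be $\rho$ and $0$. That is, $\rho$ and $i\rho$ lie in $E$.

Let $\rho$ tend to $R=\max_{K^*}|X|$. Then $E^2$ contains $\pm R^2$ and lies in the disc of radius $R^2$ about $0$. Its centre is $0$, a contradiction. This completes the proof of the Proposition. ∎

### 3.4. Shapes and symmetry groups

We prove Theorems 1 and 2 together. Write $f=f_{A,B}$ and $f'=f_{A',B'}$, with prisoner sets $K$ and $K'$.

**Planar sets.** If $d\ge3$, a $1$-polygon in $K$ spans a complex subalgebra $\Pi$, so $K\subset\Pi$. The set $s_1(K)\subset\Pi$ is similar to $K$ and hence not collinear. By (5), $A\Pi+B=\Pi$, so $A,B\in\Pi$.

If $d=2$, take a complex subalgebra $\Pi$ containing $A$ and $B$. Then $K$ contains a nonzero point of $\Pi$ and is $O(\Pi^\perp)$-invariant. A point of $K$ outside $\Pi$ would make its span at least three-dimensional, so again $K\subset\Pi$.

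In both cases $K$ is the prisoner set of the complex polynomial $Az^d+B$. It is similar to $K_c$, where $c^{d-1}=AB^{d-1}$. A planar similarity from $K_c$ to $K_{c'}$ has the form $\lambda z$ or $\lambda\bar z$. By Lemma 2, the first kind exists exactly when $c'^{\,d-1}=c^{d-1}$, and the second exactly when $c'^{\,d-1}=\bar c^{\,d-1}$. This proves Theorem 1(b).

Lemma 2 also gives the planar rotation group $\mathbb Z_d$. The orthogonal complement of the span of $K$ contributes the factor $O(2)$ or $O(3)$. This proves the planar part of Theorem 2.

**Non-planar sets.** Use (6) to arrange $|A|=|A'|=1$. Let $\sigma$ be a similarity from $K$ onto $K'$. It is linear, and $\sigma^{-1}f'\sigma$ is a power map with prisoner set $K$ and axis parallel to $\sigma^{-1}(1)$. By the Proposition, $\sigma=\lambda\phi$ with $\lambda$ real and $\phi\in O(3)$.

It follows that $f'\sigma=\sigma_1f$, where
$$\sigma_1(AY+B)=\lambda^dA'\phi(Y)+B'.$$
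This is the analogue of Beardon's relation for complex symmetries [2]. The map $\sigma_1$ is again a similarity from $K$ onto $K'$. Comparing ratios gives $|\lambda|^d=|\lambda|$, so $\lambda=\pm1$.

Repeating the argument produces maps $\sigma_k=\varepsilon_k\phi_k$, with $\sigma_0=\sigma$, $\varepsilon_k=\pm1$ and $\phi_k\in O(3)$, such that $f'\sigma_k=\sigma_{k+1}f$. Explicitly,
$$\varepsilon_{k+1}\phi_{k+1}(B)=B',\qquad \phi_{k+1}(AY)=\delta_kA'\phi_k(Y),\qquad \delta_k=\varepsilon_{k+1}\varepsilon_k^d. \tag{13}$$
Conversely, any solution of (13) satisfies $|f'^{\,k}(\sigma X)|=|f^k(X)|$ for all iterates, so $\sigma K=K'$.

Taking $Y=1$ and $Y=\bar A$ gives $\phi_{k+1}(A)=\delta_kA'=\phi_k(A)$. Thus $\delta_k$ is constant, and $\phi_{k+1}(AY)=\phi_k(A)\phi_k(Y)$.

If $\phi$ is an automorphism, all $\phi_k$ equal $\phi$. Since $B\ne0$, the signs $\varepsilon_k$ with $k\ge1$ have a common value $\varepsilon$. The system becomes
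$$A'=\varepsilon^{d-1}\phi(A),\qquad B'=\varepsilon\,\phi(B),\qquad \varepsilon_0^d=\varepsilon^d. \tag{14}$$

If $\phi$ is an anti-automorphism, then $\phi_{k+1}(Y)=\phi_k(\bar AYA)$. Hence $\bar ABA=\varepsilon_k\varepsilon_{k+1}B$ for $k\ge1$, and there are two possibilities.

- If $AB=BA$, the system is again (14).
- If $AB=-BA$, then $A$ and $B$ are orthogonal and purely imaginary, and the signs alternate for $k\ge1$. Constancy of $\delta_k$ forces $d$ to be odd and $\delta_k=-1$. The system becomes

$$A'=-\phi(A),\qquad B'=\varepsilon_0\phi(B). \tag{15}$$

In each case the pairs are equivalent. For an automorphism this is (14) itself. In the commuting case, compose $\phi$ with a reflection fixing $1,A,B$. In case (15), both pairs consist of orthogonal imaginary quaternions of the same lengths, so a rotation takes one to the other. Equivalent pairs clearly have similar Julia sets, and Theorem 1(a) follows.

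For the symmetry group put $f'=f$. The solutions of (14) with $\varepsilon=\varepsilon_0=1$ form the group $H$. For even $d$ there is also the central symmetry $X\mapsto-X$.

Solutions with $\varepsilon=-1$ exist exactly when $A_0=B_0=0$ for even $d$, and exactly when $B_0=\mathbf A\cdot\mathbf B=0$ for odd $d$. They supply one further factor $\mathbb Z_2$. For commuting coefficients it is generated by $\bar X$ when $d$ is even and by $-\bar X$ when $d$ is odd.

Finally, (15) adds two elements when $d$ is odd and $A_0=B_0=\mathbf A\cdot\mathbf B=0$. The group is then generated by the reflections in $1^\perp$ and $A^\perp$. This proves Theorem 2. ∎

The Corollary is the case $d=2$, $A=A'=1$. Note that for real $C$ a planar $K$ lies in the real line, by its $O(3)$ symmetry. For non-real $C$ it cannot lie in a line, since $K_c$ then has no reflection symmetry.

For $X^2+C$ the proof uses only (4), Lemmas 1 and 2, and the Proposition, and (13) reduces to $\phi(C)=C'$. The Corollary therefore holds for octonions too, with $O(6)$, $O(7)$, $O(8)$ in place of $O(2)$, $O(3)$, $O(4)$.

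## 4. Conclusions

The numbers $C_0$ and $|\mathbf C|$ of [3] form a complete similarity invariant for the Julia sets of $X^2+C$. For non-real $C$, the axial and central symmetries generate the whole symmetry group.

For $AX^d+B$ with admissible coefficients, a prisoner set that is neither planar nor a ball determines the mapping up to (6). When $d=3$ or $d\ge5$, a continuous symmetry exists exactly when $A$ and $B$ commute. Otherwise the Julia set has at most four symmetries.

We have not settled $d=4$, or $d=2$ with non-commuting coefficients. In these degrees a polygon has at most two vertices up to sign, while Lemma 3 needs three. Equations (14) and (15) still give all the similarities that preserve the real axis. What remains open there is whether a non-planar set other than a ball can have a second axis.
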